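# A short proof of the gerby Gopakumar–Mariño–Vafa formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross and Zong expressed a generating series of cubic $\mathbb Z_n$-Hodge integrals as a sum of coloured hook products. We give a short proof of their formula, for all $n$ and all framings. An explicit prefactor in the series vanishes at the framings $-k/n$, and these zeros give linear equations. One commutator shows that the equations have at most one solution. The residue theorem shows that the hook products solve them.

## 1. The theorem

Fix $n\ge1$, and put $\zeta=e^{\pi\sqrt{-1}/n}$ and $\xi=\zeta^2$. Our series have coefficients in $R=\mathbb C[[x_1,\dots,x_{n-1}]]((u))$.

### 1.1. Hodge integrals

On a twisted curve with a map to $B\mathbb Z_n$, let $L$ be the line bundle given by the standard character. A marking has *type* $i\in\{0,\dots,n-1\}$ if $L$ has age $i/n$ there.

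Let $\mu=\{(d_1,i_1),\dots,(d_l,i_l)\}$ be a multiset of pairs, each consisting of a positive integer and a type. Write $l(\mu)=l$, $|\mu|=\sum d_s$ and $z_\mu=|\mathrm{Aut}\,\mu|\prod nd_s$. Let $l_0(\mu)$ be the number of parts of type $0$. Let $\gamma$ be a multiset of $m$ nonzero types. Define

$$D_{d,i}(a)=(a+1)^{\delta_{i0}}\,\frac{(-1)^d}{d\cdot d!}\prod_{k=0}^{d-1}\Big(ad+k+\frac in\Big),$$

$$V_{g,\gamma}(\mu;a)=\frac{\prod_s D_{d_s,i_s}(a)}{|\mathrm{Aut}\,\mu|}\int_{\overline{\mathcal M}_{g,\gamma+\mu}(B\mathbb Z_n)}\frac{\Lambda^0(1)\,\Lambda^1(a)\,\Lambda^{-1}(-a-1)}{\delta(a)\prod_s(1/d_s-\psi_s)}.\tag{1}$$

Here $\Lambda^k(w)$ is the Euler class of $R^1\pi_*L^k$ with equivariant weight $w$, and $\psi_s$ is the cotangent class of the coarse curve. The function $\delta(a)$ is $-a(a+1)$ on the component where $L$ is trivial, and $1$ elsewhere. Since $a(a+1)$ divides $D_{d,0}(a)$, the expression (1) is a polynomial in the *framing* $a$.

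The integral is zero unless the types sum to $0$ modulo $n$. In the remaining unstable cases ($g=0$, $l+m\le2$) we use the usual convention: the $\Lambda$'s are $1$, and $\int\prod(1/d_s-\psi_s)^{-1}=\frac1n\, d_1\cdots d_l\,|\mu|^{l+m-3}$.

Let $\hat\imath\in\{1,\dots,n\}$ be congruent to $i$ modulo $n$. Put $\varepsilon_\mu=\prod_s\sqrt{-1}\,\zeta^{\hat\imath_s}$ and $x^\gamma=\prod_{i\in\gamma}x_i$. Take variables $p_{d,i}$ of degree $d$, and put $p_\mu=\prod_s p_{d_s,i_s}$. The framed Gromov–Witten vertex $\tilde V^\bullet_\mu(a)$ is defined by

$$Z(a)=\sum_\mu\tilde V^\bullet_\mu(a)\,p_\mu=\exp\sum_{g,\ \gamma,\ \mu\ne\emptyset}\varepsilon_\mu V_{g,\gamma}(\mu;a)\,u^{2g-2+l(\mu)}\frac{x^\gamma}{|\mathrm{Aut}\,\gamma|}\,p_\mu .$$

### 1.2. Hook products

Let $\lambda=(\lambda_0,\dots,\lambda_{n-1})$ be an $n$-tuple of partitions. The corresponding character $\chi_\lambda$ of $\mathbb Z_n\wr S_{|\lambda|}$, of dimension $\dim\lambda$, is given by [M, Ch. I, App. B]:

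$$s_\lambda:=\prod_{j=0}^{n-1}s_{\lambda_j}(p^{(j)})=\sum_\mu\frac{\chi_\lambda(\mu)}{z_\mu}p_\mu,\qquad p^{(j)}_d=\frac1n\sum_i\xi^{-ij}p_{d,i}.\tag{2}$$

Here the Schur functions are written in terms of power sums.

Let $\bar\lambda$ be the partition of $n|\lambda|$ with $n$-quotient $\lambda$. That is,
$$\{\bar\lambda_r-r: r\ge1\}=\{n(\lambda_{j,s}-s)+j:\ 0\le j<n,\ s\ge1\}.$$
Take variables $q_k$ indexed modulo $n$, and put $q=q_0\cdots q_{n-1}$. The box in row $r$ and column $c$ has content $c-r$ and weight $q_{c-r}$. Let $q^{h(r,c)}$ be the product of the weights in its hook. Put

$$S_\lambda=\prod_{(r,c)\in\bar\lambda}\frac{q_{c-r}^{\,r-1}}{1-q^{h(r,c)}},\qquad \Phi_\lambda=(-1)^{(n-1)|\lambda|}\prod_{(r,c)\in\bar\lambda}q_{c-r}^{\,c-r}.$$

The framed Donaldson–Thomas vertex is

$$\tilde P_\lambda(a)=\Phi_\lambda^{-a}\ \frac{\chi_{\bar\lambda}(n^{|\lambda|})}{\dim\lambda}\,(-q^{1/2})^{|\lambda|}\,S_\lambda,$$

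where $\chi_{\bar\lambda}$ is a character of the symmetric group. Throughout we substitute

$$q^{1/2}=e^{\sqrt{-1}u/2},\qquad q_k=\xi^{-1}\exp\Big(-\frac1n\sum_{i=1}^{n-1}\xi^{-ik}(\zeta^i-\zeta^{-i})x_i\Big)\quad(0<k<n).\tag{3}$$

Then $\Phi_\lambda$ has constant term $1$ (Lemma 2). As in [RZ], $\Phi_\lambda^{-a}$ denotes the branch with constant term $1$.

**Theorem** (Ross–Zong [RZ, Theorem 1]). *For every $n$, every $\mu$ and every framing $a$,*
$$\tilde V^\bullet_\mu(a)=\sum_{|\lambda|=|\mu|}\tilde P_\lambda(a)\frac{\chi_\lambda(\mu)}{z_\mu}.$$
*Equivalently, $Z(a)=\sum_\lambda\tilde P_\lambda(a)\,s_\lambda$.*

### 1.3. Previous work, and what is new

The case $n=1$ is the Mariño–Vafa formula, proved by Liu–Liu–Zhou [LLZ1] and Okounkov–Pandharipande [OP]. There one finds the dependence on $a$ and evaluates $Z(0)$ directly. For $n>1$ that direct evaluation fails, and the difficulty is to determine $Z(0)$.

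The only earlier proof for general $n$ that I know is that of [RZ], which incorporates [Z] and relies on the companion paper [R]. The later two-leg paper [RZ2] quotes the one-leg case from [RZ].

What is new here is the proof. It compares with [RZ] as follows.

| Step | In [RZ] | Here |
|---|---|---|
| Equations for $Z(0)$ | Further localizations, on the nontrivial $\mathbb Z_n$-gerbes over $\mathbb P^1$ | The identity $D_{1,k}(-k/n)=0$ (§3.1) |
| Uniqueness | A rank theorem for matrices of wreath Hurwitz series, occupying their §4 | One commutator and an $n\times n$ Vandermonde matrix (§3.2) |
| The hook products are a solution | Loop Schur functions, a hook formula for them, and the two main theorems of [R] | The residues of one rational function (§3.3) |
| Dependence on $a$ | Localization on the trivial gerbe, wreath Hurwitz numbers, and central characters of $\mathbb Z_n\wr S_d$ | The same localization, and ordinary Hurwitz numbers (§4) |

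No result of [RZ], [R] or [Z] is used. The inputs are classical facts about Schur functions, the one-point $\lambda_g$ integral, and the general tools stated in §4.

Several ideas are borrowed. The auxiliary integral in §4 is that of [LLZ1] and [RZ]. Our equations amount to a small subset of the relations in [RZ], and identity (11) is a specialization of the theorems of [R]. Characterizing a sum of hook products as an eigenvector of lowering operators is familiar from Whittaker vectors in instanton counting [SV, T].

## 2. Reduction to framing zero

Write $\mathrm{ct}(\rho)$ for the sum of the contents of a partition $\rho$. Define

$$y_j=\sum_{i=1}^{n-1}\zeta^{-i}\xi^{-ij}x_i,\qquad F_\lambda=\sum_{j=0}^{n-1}\Big(\sqrt{-1}\,nu\,\mathrm{ct}(\lambda_j)+y_j|\lambda_j|\Big),$$

and let $F$ be the operator $Fs_\lambda=F_\lambda s_\lambda$.

**Proposition 1.** $Z(a)=e^{-aF}Z(0)$.

This is proved in §4, independently of §3. We first check that the hook side depends on $a$ in the same way.

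**Configurations.** A *configuration* is a sequence of integers $b=(b_1,b_2,\dots)$ with $b_r\equiv-r\pmod n$ for all $r$, and $b_r=-r$ for large $r$. It is *regular* if its entries are distinct. Define $b(\lambda)$ by
$$b_{ns-j}=n(\lambda_{j,s}-s)+j\qquad(s\ge1,\ 0\le j<n).$$
Sorted into decreasing order, its entries are $\beta_r=\bar\lambda_r-r$. Every regular configuration arises from a unique $b(\lambda)$ by permuting congruent entries.

For an integer $c=nk+j$ with $0\le j<n$, put
$$\varphi_c=\sqrt{-1}\,nku+y_j,\qquad t_c=\xi^{-c}e^{\varphi_c/n}.$$
The $t_c$ are pairwise distinct. From (3) and $\sum_j y_j=0$ we get

$$t_c/t_{c-1}=q_c,\qquad t_{c+n}=q\,t_c,\qquad t_0\cdots t_{n-1}=(-1)^{n-1}.\tag{4}$$

Adding a box of content $k$ to $\lambda_j$ moves one entry of $b(\lambda)$ from $c-n$ to $c=nk+j$. It adds $\varphi_c$ to $F_\lambda$, and it adds to $\bar\lambda$ a rim hook with contents $c-n+1,\dots,c$.

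**Lemma 2.** $\Phi_\lambda=e^{F_\lambda}$.

*Proof.* Both sides equal $1$ for $\lambda=\emptyset$. By (4), $t_{c-n}\cdots t_{c-1}=(-1)^{n-1}q^{c-n}$. So the move just described multiplies $\Phi_\lambda$ by
$$(-1)^{n-1}\prod_{e=c-n+1}^{c}q_e^{\,e}=(-1)^{n-1}q^{c-n}\prod_{e=c-n}^{c-1}\frac{t_c}{t_e}=t_c^{\,n}=e^{\varphi_c}.\qquad\square$$

Given Proposition 1, the theorem is therefore reduced to the identity
$$Z(0)=Y,\qquad\text{where }Y:=\sum_\lambda\tilde P_\lambda(0)\,s_\lambda .$$

## 3. The proof at framing zero

Encode a series $v=\sum v_\lambda s_\lambda$ as a function on configurations. Set $v(b(\lambda))=v_\lambda$, and require $v$ to be antisymmetric under permutations of congruent entries. In particular, $v(b)=0$ unless $b$ is regular.

Let $e_r$ be the $r$-th unit vector. The Murnaghan–Nakayama rule [M, I.3, Ex. 11], in adjoint form, says

$$\Big(d\,\frac{\partial v}{\partial p_d^{(j)}}\Big)(b)=\sum_{r:\ b_r\equiv j}v(b+nd\,e_r).\tag{5}$$

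By (2), it follows that

$$\Big(nd\,\frac{\partial v}{\partial p_{d,i}}\Big)(b)=\sum_r\xi^{-ib_r}\,v(b+nd\,e_r).\tag{6}$$

For $d\ge1$ and $0\le k<n$, define an operator lowering the degree by $d$:
$$(A_{d,k}v)(b)=\sum_r t_{b_r}^{\,k}\,v(b+nd\,e_r).$$
These sums are finite, because $b+nd\,e_r$ is not regular for large $r$.

Put $\theta_d=(-q^{1/2})^d/(1-q^d)$ and consider the system

$$A_{d,0}\,v=\theta_d\,v\quad(d\ge1),\qquad\qquad A_{1,k}\,v=0\quad(0<k<n).\tag{W}$$

Both $Z(0)$ and $Y$ have constant term $1$. So the next three lemmas prove $Z(0)=Y$.

### 3.1. The Hodge integrals satisfy (W)

**Lemma 3.** *$Z(0)$ satisfies* (W).

*Proof.* Let $0<k<n$. Then $D_{1,k}(a)=-(a+k/n)$, so $Z(-k/n)$ does not involve the variable $p_{1,k}$. By Proposition 1,
$$n\frac{\partial}{\partial p_{1,k}}\,e^{kF/n}Z(0)=0 .$$
Evaluate this at $b=b(\lambda)$ using (6), and divide by $e^{kF_\lambda/n}$. The coefficient of $Z(0)(b+ne_r)$ is
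$$\xi^{-kb_r}e^{k\varphi_{b_r+n}/n}=q^k\,t_{b_r}^{\,k}.$$
Hence $A_{1,k}Z(0)=0$.

Now let $a=0$. In (1), each part of type $0$ contributes a factor $a$. Only one such factor can be cancelled by $\delta(a)$, and only where $L$ is trivial, which forces all types to be $0$. So if $l_0(\mu)>0$, the only surviving terms have $\mu=\{(d,0)\}$, $\gamma=\emptyset$ and $L$ trivial.

This component has degree $1/n$ over $\overline{\mathcal M}_{g,1}$. At $a=0$ we have $D_{d,0}/\delta=(-1)^{d-1}/d$, and Mumford's relation reduces the product of the $\Lambda$'s to $\lambda_g$. By [FP, Theorem 2],
$$1+\sum_{g\ge1}u^{2g}\int_{\overline{\mathcal M}_{g,1}}\lambda_g\psi^{2g-2}=\frac{u/2}{\sin(u/2)}.$$
Since $\varepsilon_\mu=-\sqrt{-1}$, we obtain
$$nd\,\frac{\partial\log Z(0)}{\partial p_{d,0}}=\frac{\sqrt{-1}\,(-1)^d}{2\sin(du/2)}=\theta_d .$$
By (6), this says $A_{d,0}Z(0)=\theta_dZ(0)$. $\square$

### 3.2. Uniqueness

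**Lemma 4.** *A solution of* (W) *is determined by its constant term.*

*Proof.* Suppose two different solutions have the same constant term. Let $v\neq0$ be the homogeneous part of lowest degree in their difference. It has positive degree, and it is killed by all $A_{d,0}$ and all $A_{1,k}$.

In the commutator $[A_{d,0},A_{1,k}]$, the terms that move two different entries cancel. The terms that move $b_r$ twice have total coefficient $t_{b_r+nd}^k-t_{b_r}^k$. Therefore
$$[A_{d,0},A_{1,k}]=(q^{dk}-1)\,A_{d+1,k}.$$
It follows that $A_{d,k}v=0$ for all $d\ge1$ and $0\le k<n$.

Multiply $v$ by a power of $u$ so that $v_0=v|_{u=0}$ is defined and nonzero. At $u=0$, the series $t_c$ depends only on $c$ modulo $n$. So (5) gives
$$\sum_{j=0}^{n-1}t_j^{\,k}\,\frac{\partial v_0}{\partial p^{(j)}_d}=0\qquad(0\le k<n).$$
The Vandermonde matrix $(t_j^k)$ is invertible, since the constant terms $\xi^{-j}$ of the $t_j$ are distinct. Thus all the derivatives $\partial v_0/\partial p_d^{(j)}$ vanish. This is impossible for a nonzero homogeneous polynomial of positive degree. $\square$

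### 3.3. The hook products satisfy (W)

**Lemma 5.** *$Y$ satisfies* (W).

*Proof.* We first write $Y(b)$ as a product. Let $b=b(\lambda)$, and choose $N$ with $b_r=-r$ for $r>N$. For $c\ge-N$ put
$$\kappa(c)=\prod_{-N\le e<c}(1-t_c/t_e)^{-1}.$$

The hooks of the boxes in row $r$ of $\bar\lambda$ correspond to the integers $e<\beta_r$ that are not among the $\beta_s$. The hook attached to $e$ has contents $e+1,\dots,\beta_r$, so its weight is $t_{\beta_r}/t_e$. Row $r$ itself has weight $t_{\beta_r}/t_{-r}$. Hence

$$\begin{aligned}S_\lambda&=\prod_{r\le N}\kappa(\beta_r)\Big(\frac{t_{\beta_r}}{t_{-r}}\Big)^{r-1}\prod_{r<s\le N}\Big(1-\frac{t_{\beta_r}}{t_{\beta_s}}\Big)\\&=\prod_{r\le N}\frac{\kappa(\beta_r)}{t_{-r}^{\,r-1}}\prod_{r<s\le N}(t_{\beta_s}-t_{\beta_r}).\end{aligned}\tag{7}$$

By the Murnaghan–Nakayama rule, $\chi_{\bar\lambda}(n^{|\lambda|})$ is a signed count of the ways to build $\bar\lambda$ by moves $b\mapsto b+ne_r$ through regular configurations. Each entry jumped over contributes a sign. Congruent entries never pass one another, so every such sequence ends at $b(\lambda)$. Its sign is therefore that of the permutation sorting $b(\lambda)$ into $\beta$. The sequences are the standard tableaux of shape $\lambda$, and there are $\dim\lambda$ of them.

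So $\chi_{\bar\lambda}(n^{|\lambda|})/\dim\lambda$ is the sign of the sorting permutation. With $|b|=\frac1n\sum_r(b_r+r)$, formula (7) gives

$$Y(b)=(-q^{1/2})^{|b|}\prod_{r\le N}\frac{\kappa(b_r)}{t_{-r}^{\,r-1}}\prod_{r<s\le N}(t_{b_s}-t_{b_r}).\tag{8}$$

By antisymmetry, (8) holds for every configuration with $b_r\ge-N$ for $r\le N$ and $b_r=-r$ for $r>N$.

Now fix $d\geq1$ and a regular $b$. Take $N$ so large that $b_r=-r$ for $r>N-nd$. Then only the indices $r\le N$ contribute to $(A_{d,k}Y)(b)$. From $t_{c+nd}=q^dt_c$ we get

$$\frac{\kappa(c+nd)}{\kappa(c)}=\prod_{e=-N}^{-N+nd-1}(1-q^dt_c/t_e)^{-1}.\tag{9}$$

Over the fraction field of $R$, consider the rational function
$$G(z)=\prod_{s=1}^N\frac{q^dz-t_{b_s}}{z-t_{b_s}}\ \prod_{e=-N}^{-N+nd-1}(1-q^dz/t_e)^{-1}.$$
Each $e$ in the second product is one of the $b_s$, so the poles of that product are cancelled. Thus $G$ has at most simple poles at the points $t_{b_r}$, and no other poles. By (8) and (9),

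$$\operatorname*{Res}_{z=t_{b_r}}G(z)\frac{dz}z=-\frac1{\theta_d}\,\frac{Y(b+nd\,e_r)}{Y(b)}.\tag{10}$$

Also $G(0)=1$, and $G(z)=O(z^{-nd})$ at infinity. For $0\le k<n$, the form $z^kG(z)\,dz/z$ therefore has residue $\delta_{k0}$ at $0$ and no residue at infinity. Its residues sum to zero, so (10) gives

$$A_{d,k}Y=\delta_{k0}\,\theta_d\,Y.\tag{11}$$

This contains (W). $\square$

## 4. Proof of Proposition 1

### 4.1. Standard tools

For a possibly disconnected curve, $g$ means $1-\chi(\mathcal O)$. We use the following general facts.

**(A) Maps to $B\mathbb Z_n$** [ACV; JK, §3]. Forgetting the map to $B\mathbb Z_n$ is proper and flat. Over connected curves of genus $g$ it has degree $n^{2g-1}$ if the types sum to $0$ modulo $n$, and its source is empty otherwise. Cutting a node replaces an integral by $n$ times the sum over opposite types on the two branches.

**(B) Riemann–Roch and Mumford's relation** [AGV, Theorem 7.2.1; BGP]. A line bundle $K$ on a twisted curve has $-\chi(K)=g-1-\deg K+\sum\mathrm{age}(K)$, summed over the markings. If $R^1\pi_*L^{\pm1}$ has rank $\rho_\pm$, then $\Lambda^1(a)\Lambda^{-1}(-a)=a^{\rho_+}(-a)^{\rho_-}$.

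**(C) Localization for maps to $\mathbb P^1$ relative to $\infty$** [GV, §3; LLZ1, App. A]. Let $\mathbb C^*$ act with tangent weight $1$ at $0$. A fixed map consists of connected curves contracted to $0$ (vertices), covers $z\mapsto z^d$ (edges), and possibly a rubber map over $\infty$. The localization weight is the product of:

- $\Lambda^0(1)\prod_e(1/d_e-\psi_e)^{-1}$ for each vertex, the product being over its edges;
- $d^{d-1}/d!$ for each edge of degree $d$;
- $\big(\prod_e d_e\big)/(-1-\psi)$ for the rubber, if present, where $\psi$ is the cotangent class of its target at the attaching point.

One divides by the symmetries of the discrete data, and treats unstable vertices by the usual conventions.

The stack of relative maps to $\mathbb P^1\times B\mathbb Z_n$ is the base change of the stack in (C) along the forgetful map in (A), with the pulled-back virtual class. For our purposes this may be taken as its definition. So we can push forward, apply (C), and cut nodes using (A).

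### 4.2. An integral independent of $a$

Let $M$ be this stack, with contact orders and types $\mu$ over $\infty$, and $m$ further markings of types $\gamma$. The source has genus $g$ and may be disconnected, but each connected component has positive degree. The virtual dimension is $2g-2+|\mu|+l(\mu)+m$.

Let $f$ be the map from the universal curve to the unexpanded $\mathbb P^1$. Let $\Delta$ be the divisor of relative markings of type $0$. Put
$$E=L\oplus\big(L^{-1}\otimes f^*\mathcal O(-1)\big),\qquad W=R^1\pi_*\Big(L(-\Delta)\oplus\big(L^{-1}\otimes f^*\mathcal O(-1)\big)\Big).$$

Neither line bundle in the definition of $W$ has sections on any fibre. The $n$-th power of a section of the first is a locally constant function that vanishes at every relative marking. The $n$-th power of a section of the second is a section of $f^*\mathcal O(-n)$. So $W$ is a vector bundle, and by (B) its rank equals the virtual dimension. Define the series of numbers
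$$J=\sum_{g,\gamma,\mu}\frac{\varepsilon_\mu\,p_\mu}{|\mathrm{Aut}\,\mu|}\,u^{2g-2+l(\mu)}\frac{x^\gamma}{|\mathrm{Aut}\,\gamma|}\int_{[M]^{\rm vir}}e(W).$$

Let $a$ be a positive integer. Give the first summand weight $a$. Give the second summand weights $-a-1$ over $0$ and $-a$ over $\infty$. The series $J$ does not depend on this choice. On each fixed locus,
$$e(W)=a^{l_0(\mu)}\,e(-R\pi_*E).$$

Label an edge by $(d,i)$, where $d$ is its degree and $i$ is the type on the vertex side of its node over $0$. Let $\nu$ be the multiset of edge labels. The normalization sequence splits $e(-R\pi_*E)$ into the following factors.

| Piece | Factor |
|---|---|
| vertex | $\Lambda^1(a)\Lambda^{-1}(-a-1)/\delta(a)$ |
| node over $0$ | $(-a(a+1))^{\delta_{i0}}$ |
| edge | $a^{-\delta_{i0}}\prod_{k\in\mathbb Z,\ 0<k+i/n<d}\big(-a-\frac{k+i/n}{d}\big)$ |
| node over $\infty$ | $(-a^2)^{\delta_{i0}}$ |
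| rubber | $a^{h_+}(-a)^{h_-}$, where $h_\pm=-\chi(L^{\pm1})$ on the rubber curve |

The last line is (B). A node of nonzero type contributes nothing, because the fibre of $E$ there has no invariants.

For the edge, note that $L$ has no cohomology unless $i=0$, in which case it is trivial. The second summand of $E$ has age $i/n$ at $0$. In its frame at $0$, its $H^1$ has the Čech basis $z^{k+i/n-d}$ with $0<k+i/n<d$. The frame has weight $-a-1$ and $z$ has weight $-1/d$, which gives the stated weights.

**The part over $0$.** The product of the factors for an edge and its node over $0$, times $d^{d-1}/d!$, is $a^{-\delta_{i0}}D_{d,i}(a)$. In (A), the factor $n$ from this node cancels the degree $1/n$ of the edge. So the vertices and edges together give the disconnected series of the integrals (1), namely
$$a^{-l_0(\nu)}\,\varepsilon_\nu^{-1}\,\tilde V^\bullet_\nu(a).$$
If there is no rubber, then $\mu=\nu$, and the contribution to $J$ is $\tilde V_\nu^\bullet(a)p_\nu$.

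**The part over $\infty$.** From now on, let $g$, $\gamma$ and $m$ refer to the rubber curve alone. Put $r=2g-2+l(\nu)+l(\mu)$. The rubber carries the remaining power $u^r$, and its moduli space has virtual dimension $r+m-1$. Its types at the attaching points are opposite to those of $\nu$. By (B),
$$h_++h_-=r+m-l_0(\nu)-l_0(\mu),$$
$$h_-+l_0(\nu)=g-1+\sum_\nu\frac{\hat\imath}n+\sum_{\mu,\gamma}\Big(1-\frac{\hat\imath}n\Big).$$
Apart from a factor $nd$ for each edge, what remains to be integrated is
$$\frac{a^{l_0(\mu)-l_0(\nu)}(-a^2)^{l_0(\nu)}a^{h_+}(-a)^{h_-}}{-1-\psi}.$$
Its part of degree $r+m-1$ is $(-1)^{h_-+l_0(\nu)+r+m}\,a^{r+m}\,\psi^{r+m-1}$. Modulo $2$, the exponent of $-1$ equals
$$\frac r2+\sum_\nu\Big(\frac12+\frac{\hat\imath}n\Big)-\sum_\mu\Big(\frac12+\frac{\hat\imath}n\Big)-\sum_\gamma\frac in .$$
So the sign is $(\sqrt{-1})^{r}\,\varepsilon_\nu\,\varepsilon_\mu^{-1}\prod_{i\in\gamma}\zeta^{-i}$.

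We conclude that $J=H(a)Z(a)$, where $H(a)$ is the linear operator

$$H(a)\,p_\nu=p_\nu+\sum_{\substack{r,\gamma,\mu\\ r+m>0}}\frac{\prod_\nu nd}{|\mathrm{Aut}\,\mu|}\,(\sqrt{-1}\,au)^r\,\frac{\prod_{i\in\gamma}a\zeta^{-i}x_i}{|\mathrm{Aut}\,\gamma|}\,\Big(\int_{\rm rubber}\psi^{r+m-1}\Big)\,p_\mu.\tag{12}$$

### 4.3. The rubber operator

**Lemma 6.** $H(a)=e^{aF}$.

*Proof.* First forget the map to $B\mathbb Z_n$. On any open and closed part of the ordinary rubber space, $r!\int\psi^{r+m-1}$ is a Hurwitz count. It is the automorphism-weighted number of smooth covers $X\to\mathbb P^1$ in that part whose $r$ simple branch points and $m$ marking images are prescribed distinct points of $\mathbb C^*$. This is well known (see [LLZ2, §5] and [CM] for $m=0$), and we recall the argument.

Contract the target chain onto its component containing the attaching point $0$. The complement of $0$ in this component is the cotangent line $\mathbb T$ at $0$, and $c_1(\mathbb T)=\psi$. The branch divisor [FaP], less the ramification prescribed by $\nu$ and $\mu$, consists of $r$ points of $\mathbb T$. Their elementary symmetric functions are sections of $\mathbb T,\mathbb T^2,\dots,\mathbb T^r$. The markings give $m$ more sections of $\mathbb T$.

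By stability, these sections have no common zero. They define a map to the weighted projective stack $\mathbb P(1^m,1,2,\dots,r)$ under which $\mathcal O(1)$ pulls back to $\mathbb T$. On that stack, $\int c_1(\mathcal O(1))^{r+m-1}=1/r!$. Over a general point the source curves are smooth, the maps are unobstructed, and the morphism is étale. So its virtual degree is the Hurwitz count.

We also need Frobenius's formula. On ordinary symmetric functions define
$$U_\tau(p_{d_1}\cdots p_{d_l})=d_1\cdots d_l\sum_X\frac{\tau^r}{r!\,|\mathrm{Aut}\,X|}\,p_{\mu(X)}.$$
Here $X$ runs over possibly disconnected covers with labelled points of multiplicities $d_s$ over $0$, any number $r$ of prescribed simple branch points, and any profile $\mu(X)$ over $\infty$. By monodromy, $U_\tau$ is multiplication by $\exp(\tau\sum\text{transpositions})$ on conjugacy classes of the symmetric group. Hence [M, I.7, Ex. 7]
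$$U_\tau s_\rho=e^{\tau\,\mathrm{ct}(\rho)}s_\rho.\tag{13}$$

Now restore the map to $B\mathbb Z_n$. By (A), each connected component $X'$ of $X$, of genus $g'$, is weighted by
$$n^{2g'-2}\sum_{j=0}^{n-1}\xi^{\,j\left(\sum_\nu i\,-\,\sum_\mu i\,-\,\sum_\gamma i\right)},$$
where the inner sums run over the markings on $X'$. Call $j$ the *colour* of $X'$. (This is the diagonalization of the theory of $B\mathbb Z_n$ in [JK].)

Apply (12) to a monomial $\prod_s p^{(j_s)}_{d_s}$, and sum over the type of each marking. On a component of colour $j$:

- the $s$-th point over $0$ gives $nd_s\cdot\frac1n\sum_i\xi^{i(j-j_s)}=nd_s\,\delta_{j,j_s}$;
- a point of multiplicity $d$ over $\infty$ gives $\sum_i\xi^{-ij}p_{d,i}=n\,p^{(j)}_d$;
- an interior marking gives $\sum_{i\ne0}\xi^{-ij}a\zeta^{-i}x_i=ay_j$, for each of the $\deg X'$ sheets on which it can lie.

By Riemann–Hurwitz, the total exponent of $n$ is the number of simple branch points of $X'$. Summing over the number of interior markings gives $e^{ay_j\deg X'}$.

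The sum over covers now factors over the colours, since the $r$ branch points can be shared among them in $r!/\prod_j r_j!$ ways. Thus $H(a)$ acts on each set of variables $p^{(j)}$ separately, as $e^{ay_j\deg}\,U_{\sqrt{-1}\,nau}$. By (13), $H(a)s_\lambda=e^{aF_\lambda}s_\lambda$. $\square$

We have shown that $e^{aF}Z(a)=J$ for every positive integer $a$. On the left, the coefficient of each monomial in $u$, $x$ and $p$ is a polynomial in $a$. So the identity holds for all $a$, and setting $a=0$ gives $J=Z(0)$. This proves Proposition 1.

Together with Lemmas 2–5, it gives
$$Z(a)=e^{-aF}Z(0)=e^{-aF}Y=\sum_\lambda\tilde P_\lambda(a)\,s_\lambda ,$$
which is the theorem. $\blacksquare$
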